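# Bordism of unoriented codimension-two links in higher dimensions and in arbitrary 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carter, Kamada, Saito and Satoh computed the bordism group $UL_{m,n}$ of unoriented $n$-component codimension-two links in $\mathbb R^m$ for $m=4$. We express $UL_{m,n}$, for every $m\ge3$, as a homotopy group of an explicit wedge, and we compute $UL_{5,n}$ and $UL_{6,n}$ for all $n$. We also classify unoriented $n$-component surface-links up to bordism in every compact 4-manifold, orientable or not.

## 1. Introduction

All manifolds are smooth. An *$n$-component link* in $X$ is a tuple $L=(F_1,\dots,F_n)$ of disjoint, compact, properly embedded submanifolds of codimension two. Each $F_i$ may be empty, disconnected or non-orientable. Links $L,L'$ with the same boundary are *bordant* if there are disjoint compact properly embedded submanifolds $W_i\subset X\times I$ with
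$$\partial W_i=(F_i\times0)\cup(\partial F_i\times I)\cup(F_i'\times1).\tag{1}$$
For $X=\mathbb R^m$ the bordism classes form a group $UL_{m,n}$.

### 1.1 Previous results

* Sanderson [Sa] treated *oriented* links in all dimensions. For $m\ge3$ their bordism group is $\pi_m(\bigvee_{n-1}S^2)$.
* Carter, Kamada, Saito and Satoh [CKSS] proved
$$UL_{4,n}\cong\mathbb Z^n\oplus\mathbb Z_4^{\binom n2}\oplus\mathbb Z_2^{2\binom n3}.$$
* Hellsten [He] settled the case $n=1$ in *orientable* 4-manifolds, in both the smooth and topological categories. The mod 2 homology class and the normal Euler number are complete invariants.
* For $n=1$ one has $UL_{m,1}=\pi_m(MO(2))$. The low-dimensional homotopy theory of Thom spaces is classical [Th, Su], and we claim no novelty for the numerical values at $n=1$.
* Write $P=\mathbb{RP}^\infty$. Mikhailov and Wu [MW] computed $\pi_4(\Sigma P^{\wedge2})$, $\pi_5(\Sigma P^{\wedge2})$ and $\pi_5(\Sigma P^{\wedge3})$. We recover these while computing the sixth homotopy groups that we need.

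I know of no earlier determination of $UL_{m,n}$ with $m\ge5$ and $n\ge2$. Nor do I know an earlier classification in general 4-manifolds for $n\ge2$, or in general non-orientable 4-manifolds for $n=1$.

### 1.2 Higher dimensions

Let $\gamma$ be the universal bundle over $BO(2)$. Let $\rho:O(2)\to O(2)$ be the double cover that doubles rotation angles and fixes one reflection. Put $\gamma'=(B\rho)^*\gamma$, and let $T$ be the Thom space of $\gamma\oplus\gamma'$. We write $P^k$ for Cartesian powers and $P^{\wedge k}$ for smash powers.

**Theorem A.** *The 2-connected cover of $MO(2)$ is $T$. For all $m\ge3$ and $n\ge1$,*
$$UL_{m,n}\cong\pi_m\Big(\bigvee_n T\wedge (P^{n-1})_+\ \vee\ \bigvee_{k=2}^n\ \bigvee_{(k-1)\binom nk}\Sigma P^{\wedge k}\Big)\tag{2}$$
*and*
$$UL_{m,n}\cong\pi_m(T)^n\oplus\bigoplus_{a+b\ge2}\pi_m\big(\Sigma P^{\wedge a}\wedge(\Omega T)^{\wedge b}\big)^{c_{a,b}}.\tag{3}$$
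*The multiplicities are determined by*
$$\prod_{a+b\ge2}(1-s^at^b)^{c_{a,b}}=1-\sum_{k=2}^n(k-1)\binom nk(s+t+st)^k.\tag{4}$$

Like Sanderson's theorem, this reduces the problem to homotopy groups. We evaluate them for $m=5,6$.

**Theorem B.** *For all $n\ge1$,*
$$UL_{5,n}\cong\mathbb Z_2^{\,n+4\binom n2+7\binom n3+6\binom n4},\qquad UL_{6,n}\cong\mathbb Z_2^{\,6\binom n2+27\binom n3+42\binom n4+24\binom n5}.$$

### 1.3 Arbitrary 4-manifolds

By [CKSS, Lemmas 4.4 and 5.2, and §6], $UL_{4,n}$ is generated by $n$ projective planes, the *strands* $\sigma_{ij}$, and the *one-bead necklaces* $\beta_{ijk}$. Here $i<j$ and $1\le k\le n$. These links are recalled in §4.1. Defining relations are
$$4\sigma_{ij}=0,\quad2\beta_{ijk}=0,\quad\beta_{iji}=\beta_{ijj}=2\sigma_{ij},\quad\beta_{ijk}+\beta_{ikj}+\beta_{jki}=0\ \ (i<j<k).$$

Let $X$ be a compact connected 4-manifold, $N=X\times I$, and $H_k=H_k(X;\mathbb Z_2)=H_k(N;\mathbb Z_2)$.

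* If $X$ is orientable, orient it and put $\Pi=UL_{4,n}$. Let $\varepsilon(F)$ be the normal Euler number $e(F)$, relative to a fixed framing of $\partial F$.
* If $X$ is non-orientable, put $\Pi=UL_{4,n}/2UL_{4,n}$ and $\varepsilon(F)=\chi(F)\bmod2$.

The group $\Pi$ acts on bordism classes by adding links that lie in a small ball. For a link $L$, intersection defines a homomorphism
$$\Phi:H_3^{\,n}\to H_1^{\binom n2},\qquad\Phi(a)_{ij}=a_i\cdot F_j+a_j\cdot F_i.$$

A *system* from $L$ to $L'$ is a tuple $W=(W_i)$ of embedded 3-manifolds satisfying (1), in general position but not necessarily disjoint. The intersections $C_{ij}=W_i\cap W_j$ are then disjoint closed 1-manifolds. If $L'=L$, the *class* of $W$ is $([W_i+F_i\times I])_i\in H_3^n$.

*Membranes* for $W$ are disjoint compact surfaces $S_{ij}\subset\operatorname{int}N$, for $i<j$, with $\partial S_{ij}=C_{ij}$. We require that $S_{ij}$ is nowhere tangent to $W_i$ or $W_j$ along its boundary, and that its interior is transverse to every $W_k$. In §4.1 we define a winding number $q(S_{ij})\in\mathbb Z_4$, taken mod 2 if $X$ is non-orientable. Put
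$$\Theta(W,S)=\sum_{i<j}\Big(q(S_{ij})\,\sigma_{ij}+\sum_{k=1}^n\#(\operatorname{int}S_{ij}\cap W_k)\,\beta_{ijk}\Big)\in\Pi.$$

For each $a$ in a basis of $\ker\Phi$, choose one system $W^a$ from $L$ to itself of class $a$, with membranes $S^a$. We will see that these exist. Let $I(L)\subset\Pi$ be generated by the elements $\Theta(W^a,S^a)$ together with
$$2(b\cdot b)\,\sigma_{ij}+\sum_{k=1}^n(b\cdot F_k)\,\beta_{ijk}\qquad(b\in H_2,\ i<j).\tag{5}$$

**Theorem C.** *Let $L,L'$ be $n$-component links in $X$ with the same boundary. They are bordant if and only if the following three successive obstructions vanish.*

1. *A system from $L$ to $L'$ exists if and only if $[F_i+F_i']=0\in H_2$ and $\varepsilon(F_i)=\varepsilon(F_i')$ for all $i$.*
2. *If systems exist, the element $([C_{ij}])\in\operatorname{coker}\Phi$ is independent of the system. It vanishes if and only if some system has membranes.*
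3. *If $(W,S)$ is any system with membranes, then $L$ and $L'$ are bordant if and only if $\Theta(W,S)\in I(L)$.*

*Moreover, consider all bordism classes with the same boundary and the same mod 2 homology classes as $L$. Their $\Pi$-orbits are in bijection with $\operatorname{coker}\Phi$, and the stabiliser of $[L]$ is $I(L)$. Classes $x_1,\dots,x_n\in H_2$ are realised by a link of closed surfaces if and only if $x_i\cdot x_j=0$ for all $i\ne j$.*

**Corollary D.**

(a) *In a compact connected non-orientable 4-manifold, two surfaces with the same boundary are bordant if and only if they are homologous mod 2 and their Euler characteristics have the same parity.*

(b) *Let $X$ be closed with $H_1(X;\mathbb Z_2)=0$. The bordism classes homologous to $L$ form a torsor over the quotient of $UL_{4,n}$ by the elements (5). For $n=2$ this quotient is $\mathbb Z^2\oplus\mathbb Z_4$ if $F_1\cup F_2$ is dual to $w_2(X)$, and $\mathbb Z^2\oplus\mathbb Z_2$ otherwise.*

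Theorem C adapts the crossing changes and necklaces of [CKSS]. The membrane count is modelled on the Guillou–Marin form [GM] and on Matsumoto's secondary intersections [Mat]. The obstruction-theoretic framework is classical; compare [KMT].

## 2. Proof of Theorem A

Put $M=MO(2)$, $Y=\bigvee_nM$ and $K=K(\mathbb Z_2,2)$. The Pontryagin–Thom construction assigns to a link $L$ a map $f_L:X\to Y$. It identifies bordism with homotopy relative to the boundary. In particular $UL_{m,n}=\pi_m(Y)$. Cohomology has $\mathbb Z_2$ coefficients unless others are shown.

Besides textbook homotopy theory [Wh], we use two results.

* **Puppe [Pu].** Taking homotopy fibres over a fixed base commutes with homotopy colimits.
* **Porter [Po].** For simply connected $X_i$, the homotopy fibre of $\bigvee X_i\to\prod X_i$ is a wedge of $k-1$ copies of $\Sigma\,\Omega X_{i_1}\wedge\dots\wedge\Omega X_{i_k}$ for each $i_1<\dots<i_k$ with $k\ge2$. The fibration has a section after looping.

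**Proposition 2.1.** *The 2-connected cover $\widetilde M$ of $M$ is homotopy equivalent to $T$. The connecting map $j:P=\Omega K\to\widetilde M$ is null-homotopic, and $\Omega M\simeq P\times\Omega T$.*

*Proof.* The space $\widetilde M$ is the homotopy fibre of the Thom class $U:M\to K$. Let $\ell$ be the tautological line bundle over $P$. The inclusion $\Sigma P\simeq\operatorname{Th}(\ell\oplus\mathbb R)\to M$ pulls $U$ back to the generator. Its adjoint is therefore a homotopy section of $\Omega U$. Hence $j$ is null-homotopic and $\Omega M\simeq P\times\Omega\widetilde M$.

The central extension $\rho$ is nontrivial over $SO(2)$ and splits over a reflection subgroup. Its class is thus $w_2$, so $B\rho$ is the homotopy fibre of $w_2:BO(2)\to K$.

Now $M$ is the homotopy pushout of $D(\gamma)\leftarrow S(\gamma)\to *$, and $U$ restricts to $w_2$ on $D(\gamma)$. By Puppe's theorem, $\widetilde M$ is the homotopy pushout of $D(\gamma')\leftarrow S(\gamma')\to P$. This gives a cofibre sequence
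$$\widetilde M\xrightarrow{c}\operatorname{Th}(\gamma')\xrightarrow{\partial}\Sigma P.$$
On $S(\gamma)\simeq BO(1)$, the bundle $\gamma'$ restricts to $\ell\oplus\mathbb R$. Taking Thom spaces of $\gamma'$ over the pair $(D(\gamma),S(\gamma))$ gives a second cofibre sequence
$$\Sigma P\xrightarrow{i}\operatorname{Th}(\gamma')\xrightarrow{z}T.$$

The composite $\partial i$ is nonzero on $H^2$. Indeed, $\partial^*$ is injective there because $H^1(\widetilde M)=0$, and $i^*$ preserves the Thom class.

In $H^*(P)=\mathbb Z_2[x]$ we have $Sq^{2^v}x^k=x^{k+2^v}$ when $2^v$ is the lowest binary digit of $k$. By iteration, Steenrod operations carry every $x^k$ with $k\ge1$ to some $x^{2^r}$. They also carry $x$ to $x^{2^r}$. So $(\partial i)^*$ kills no nonzero class. Since the reduced homology groups of $\Sigma P$ are finite 2-groups, $\partial i$ is an integral homology equivalence.

It follows that $\widetilde H_*(\operatorname{Th}\gamma';\mathbb Z)=\operatorname{im}i_*\oplus\ker\partial_*$. The first sequence shows that $c_*$ is an isomorphism onto $\ker\partial_*$. The second shows that $z_*$ is onto with kernel $\operatorname{im}i_*$. Thus $zc$ is a homology equivalence of simply connected spaces. ∎

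*Proof of (2).* The space $Y$ is the homotopy colimit of $n$ arrows $*\to M$ with a common source. Take homotopy fibres over $K^n$. The 2-connected cover of $Y$ is then the homotopy colimit of the $n$ maps $P^n\to T\times P^{n-1}$ that apply $j$ in one coordinate.

Since $j$ is null-homotopic, we may replace these maps by
$$P^n\xrightarrow{\mathrm{pr}_i}P^{n-1}\subset T\times P^{n-1}.$$
Let $R$ be the homotopy colimit of the projections $\mathrm{pr}_i$. The cover is obtained from $R$ by attaching $n$ copies of $T\times P^{n-1}$ along $P^{n-1}$.

The same argument with $K$ in place of $M$ identifies $R$ with the fibre of $\bigvee_nK\to K^n$, and $P^n\to R$ with its connecting map. By Porter's theorem, $R$ is the second wedge in (2) and $P^n\to R$ is null-homotopic. Each attaching map $P^{n-1}\to R$ factors through $P^n$ up to homotopy, so it is null-homotopic too. The cover is therefore $R\vee\bigvee_n(T\times P^{n-1})/P^{n-1}$, which is the space in (2). ∎

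*Proof of (3).* Porter's theorem gives
$$\pi_m(Y)\cong\pi_m(M)^n\oplus\pi_m\Big(\bigvee_{k\ge2}\ \bigvee_{(k-1)\binom nk}\Sigma(\Omega M)^{\wedge k}\Big).$$
By Proposition 2.1,
$$\Sigma\Omega M\simeq\Sigma\big(P\vee\Omega T\vee(P\wedge\Omega T)\big).$$
So the large wedge is a wedge of spaces $\Sigma P^{\wedge a}\wedge(\Omega T)^{\wedge b}$. Their multiplicities are the coefficients of $s^at^b$ in the sum in (4).

Apply the Hilton–Milnor theorem. It gives (3), where $c_{a,b}$ counts the basic products of bidegree $(a,b)$. Equation (4) is Witt's identity for the free Lie algebra on these generators. ∎

## 3. Proof of Theorem B

The space $\Sigma P^{\wedge a}\wedge(\Omega T)^{\wedge b}$ has its bottom cell in dimension $a+3b+1$. So only the following spaces contribute to (3) for $m\le6$.

| Space | Multiplicity | $\pi_4$ | $\pi_5$ | $\pi_6$ |
|---|---|---|---|---|
| $T$ | $n$ | $\mathbb Z$ | $\mathbb Z_2$ | $0$ |
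| $\Sigma P^{\wedge2}$ | $\binom n2$ | $\mathbb Z_4$ | $\mathbb Z_2^2$ | $\mathbb Z_2^2$ |
| $\Sigma P^{\wedge3}$ | $2\binom n3$ | $\mathbb Z_2$ | $\mathbb Z_2^2$ | $\mathbb Z_2^3$ |
| $\Sigma P^{\wedge4}$ | $3\binom n3+6\binom n4$ | $0$ | $\mathbb Z_2$ | $\mathbb Z_2^3$ |
| $\Sigma P^{\wedge5}$ | $6\binom n3+24\binom n4+24\binom n5$ | $0$ | $0$ | $\mathbb Z_2$ |
| $\Sigma P\wedge\Omega T$ | $2\binom n2$ | $0$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $\Sigma P^{\wedge2}\wedge\Omega T$ | $2\binom n2+6\binom n3$ | $0$ | $0$ | $\mathbb Z_2$ |

The multiplicities are read off from (4). Brackets contribute only to
$$c_{4,0}=3\binom n4+\binom{c_{2,0}}2,\qquad c_{5,0}=4\binom n5+c_{2,0}\,c_{3,0}.$$
Adding the last two columns with multiplicities gives Theorem B. The $\pi_4$ column recovers the theorem of [CKSS].

It remains to verify the groups. The rows $\Sigma P^{\wedge5}$ and $\Sigma P^{\wedge2}\wedge\Omega T$ follow from the Hurewicz theorem. Every space in the table except $\Sigma P^{\wedge2}$ is 3-connected, so its homotopy groups through degree 6 are stable.

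### 3.1 The rows $T$ and $\Sigma P\wedge\Omega T$

We have $w_1(\gamma')=w_1$. Also $w_2(\gamma')=0$, because $B\rho$ is the fibre of $w_2$. Hence
$$w(\gamma\oplus\gamma')=1+(w_1^2+w_2)+w_1w_2.$$
The bundle is orientable. Let $V$ be its integral Thom class. A basis of $\widetilde H^{\le7}(T)$ consists of $V$, $w_1V$ and
$$Sq^2V=(w_1^2+w_2)V,\qquad Sq^1(w_1V)=w_1^2V,$$
$$Sq^3V=w_1w_2V,\qquad Sq^2(w_1V)=(w_1^3+w_1w_2)V.$$
Therefore the map of spectra
$$(V,w_1V):\Sigma^\infty T\to\Sigma^4H\mathbb Z\vee\Sigma^5H\mathbb Z_2$$
is a mod 2 cohomology isomorphism through degree 7. It is also an isomorphism on $\mathbb Z[\frac12]$-homology in this range, where both sides are concentrated in degree 4. Its cofibre is thus 7-connected, which gives the row $T$.

The evaluation map $\Sigma\Omega T\to T$ is 7-connected. Smashing with $P$ gives, for $m\le6$,
$$\pi_m(\Sigma P\wedge\Omega T)\cong\widetilde H_{m-4}(P;\mathbb Z)\oplus\widetilde H_{m-5}(P;\mathbb Z_2).$$

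### 3.2 The rows $\Sigma P^{\wedge3}$ and $\Sigma P^{\wedge4}$

Write $[ijk]=x^iy^jz^k\in\widetilde H^*(P^{\wedge3})$. Put $u=[111]$, $v_1=[211]$ and $v_2=[121]$. Let $p_1,p_2,p_3$ be $[311],[131],[113]$.

In degree 4, a basis is $Sq^1u,v_1,v_2$. In degree 5, a basis consists of the $p_i$ and
$$Sq^2u=[221]+[212]+[122],\quad Sq^1v_1=[221]+[212],\quad Sq^1v_2=[221]+[122].$$
In degree 6, the classes
$$Sq^3u=[222],\quad Sq^2v_1=[411]+[222],\quad Sq^2v_2=[141]+[222],$$
$$Sq^2Sq^1u=[411]+[141]+[114]+[222],\quad Sq^1p_1=[411]+[321]+[312],$$
together with $Sq^1p_2$ and $Sq^1p_3$, are independent. Three further classes complete them to a basis.

We obtain a stable map with 6-connected cofibre
$$P^{\wedge3}\to\Sigma^3H\mathbb Z_2\vee\bigvee_2\Sigma^4H\mathbb Z_2\vee\bigvee_3\Sigma^5H\mathbb Z_2\vee\bigvee_3\Sigma^6H\mathbb Z_2.$$
This gives the row $\Sigma P^{\wedge3}$. Smashing the map with $P$ gives the row $\Sigma P^{\wedge4}$.

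### 3.3 The row $Z=\Sigma P^{\wedge2}$

Let $\iota:S^3\to Z$ be the bottom cell, and let $\nu$ be the quaternionic Hopf map.

**Lemma 3.1.** *We have $\pi_4^s(Z)=\mathbb Z_4$, with generator $\alpha$ say, $\pi_5^s(Z)=\mathbb Z_2^2$, and $\pi_6^s(Z)=\mathbb Z_2\{\iota\nu\}$. The group $\pi_7^s(Z)$ is generated by $\alpha\nu$ and any one element with nonzero mod 2 Hurewicz image.*

*Proof.* We construct a minimal resolution of $\widetilde H^*(P^{\wedge2})$ over the Steenrod algebra. Write $[ij]=x^iy^j$ and take
$$u=[11],\quad v=[21],\quad p=[31],\quad p'=[13],\quad r=[33],\quad r'=[61].$$
The following are bases. The formulas for $p'$ follow by exchanging $x$ and $y$.

| Degree | Basis |
|---|---|
| 3 | $v,\quad Sq^1u=[21]+[12]$ |
| 4 | $p,\quad p',\quad Sq^1v=[22]$ |
| 5 | $Sq^2v=[41],\quad Sq^2Sq^1u=[41]+[14],\quad Sq^1p=[41]+[32],\quad Sq^1p'$ |
| 6 | $r,\quad Sq^3v=[42],\quad Sq^3Sq^1u=[42]+[24],\quad Sq^2p=[51]+[42],\quad Sq^2p'$ |
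| 7 | $r',\quad Sq^1r=[43]+[34],\quad Sq^3p=[61]+[52],\quad Sq^2Sq^1p=[52]+[34],\quad Sq^3p',\quad Sq^2Sq^1p'$ |

So the free module on these six generators maps onto the cohomology through degree 7. By counting, its kernel has dimensions $1,1,2,4$ in degrees $4,5,6,7$. The kernel contains
$$R_4=Sq^2u+Sq^1v,\qquad R_6=Sq^4u,\qquad R_7=Sq^4v.$$
By the Adem relations, their admissible multiples in degrees 5 to 8 are:

* degree 5: $Sq^3u$;
* degree 6: $Sq^3Sq^1u+Sq^2Sq^1v$ and $Sq^4u$;
* degree 7: $Sq^3Sq^1v$, $(Sq^5+Sq^4Sq^1)u$, $Sq^5u$ and $Sq^4v$;
* degree 8: $Sq^4Sq^2u+Sq^4Sq^1v$, $Sq^5Sq^1u$, $(Sq^6+Sq^5Sq^1)u$ and $Sq^5v$.

These are independent in the free module. Thus $R_4,R_6,R_7$ generate the kernel through degree 7, and there are no second syzygies through degree 8. Hence $\operatorname{Ext}^{s,t}=0$ for $s\ge2$ and $t-s\le6$.

No Adams differential can therefore affect the stems $\le6$ of $P^{\wedge2}$. In these stems, filtration 0 is dual to $u,v,p,p',r$. Filtration 1 is spanned by $h_0v^*$, $h_2u^*$ and $h_2v^*$, which are dual to $R_4,R_6,R_7$. Suspending once gives the lemma. ∎

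By Freudenthal's theorem, $\pi_4(Z)=\mathbb Z_4\{\alpha\}$.

**Proposition 3.2.** $\pi_5(Z)\cong\pi_6(Z)\cong\mathbb Z_2^2$.

*Proof.* **Step 1: an exact sequence.** Use May's filtered model [May] for $QZ=\Omega^\infty\Sigma^\infty Z$. Its first stage is $Z$, the next quotient is $D_2Z=(Z\wedge Z)_{h\mathbb Z_2}$, and all later quotients are 8-connected. The map from the James construction $JZ$ to $QZ$ induces the usual map $J_2Z/Z=Z\wedge Z\to D_2Z$.

The pair $(QZ,Z)$ is 5-connected and $Z$ is 2-connected. Homotopy excision gives $\pi_i(QZ,Z)\cong\pi_i(D_2Z)$ for $i\le7$. We obtain the exact sequence
$$\pi_7^sZ\xrightarrow{H}\pi_7D_2Z\to\pi_6Z\to\pi_6^sZ\xrightarrow{H}\pi_6D_2Z\to\pi_5Z\to\pi_5^sZ\to0.$$

The bottom cell induces an isomorphism $\pi_6D_2S^3\cong\pi_6D_2Z=\mathbb Z_2$. Since $\nu$ does not desuspend to $S^3$, naturality gives $H(\iota\nu)\ne0$. By Lemma 3.1 the second map $H$ is an isomorphism. Therefore
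$$\pi_5Z=\mathbb Z_2^2,\qquad\pi_6Z=\operatorname{coker}(H:\pi_7^sZ\to\pi_7D_2Z).$$

**Step 2: the group $\pi_7D_2Z$.** In $D_2S^3=\Sigma^3(P/\mathbb{RP}^2)$, the class $\eta$ on the bottom cell is zero. This is because the 5-cell of $P$ is an integral cycle and $Sq^2x^3=x^5$. Whitehead's exact sequence then gives $\pi_7D_2Z=H_7(D_2Z;\mathbb Z)$.

Write $Z=P\wedge\Sigma P$. Let $e_i$ be the cells of $P$ and $\bar e_i$ their suspensions. Put $x=e_1\otimes\bar e_1$ and $y=e_2\otimes\bar e_1$. The reduced chain complex of $Z$ is the direct sum of:

* the complex $\langle x,y\rangle$ in degrees 3 and 4, with $dy=2x$;
* a complex $\langle z,w\rangle$ in degrees 4 and 5, with $dw=2z$;
* complexes starting in degree at least 5.

The cross term of the first two summands contributes $\mathbb Z_2$ to $H_7(D_2Z;\mathbb Z)$. The only other contribution comes from the extended square of $\langle x,y\rangle$. Its differential is
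$$d(\epsilon_i\,c)=\epsilon_{i-1}(1+(-1)^i\tau)c+(-1)^i\epsilon_i\,dc,$$
where $\epsilon_i$ has degree $i$ and $\tau$ is the graded transposition. The 7-cycles have basis
$$g=\epsilon_1xx+\epsilon_0xy,\qquad h=\epsilon_0(xy+yx).$$
The boundaries are
$$d(\epsilon_0yy)=2h,\qquad d(\epsilon_1xy)=-d(\epsilon_1yx)=2g-h,\qquad d(\epsilon_2xx)=0.$$
Hence $\pi_7D_2Z=\mathbb Z_4\{g\}\oplus\mathbb Z_2$, and $h=2g$.

**Step 3: the image of $H$.** The class $\alpha\nu$ comes from $\pi_7Z$, so $H(\alpha\nu)=0$. We now construct the other generator of $\pi_7^sZ$.

The Hopf fibration $Z\to\Sigma P\to K$ gives $\pi_3(\Sigma P)=\mathbb Z_2$. So Whitehead's boundary map
$$H_4(\Sigma P;\mathbb Z)\to\Gamma(\pi_2\Sigma P)=\mathbb Z_4$$
sends $\bar e_3$ to 2. In $J(\Sigma P)$, the cell $\bar e_1\otimes\bar e_1$ is attached by the Whitehead square, so it also maps to 2. Hence there is a map $f:S^4\to J_2(\Sigma P)$ with Hurewicz image $\bar e_3+\bar e_1\otimes\bar e_1$.

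The adjoint $f^\sharp:S^5\to\Sigma^2P$ has Hurewicz image the double suspension of $e_3$. Let $\psi:P\wedge J_2(\Sigma P)\to J_2Z$ send $p\wedge(y_1y_2)$ to $(p\wedge y_1)(p\wedge y_2)$. Consider
$$\theta:S^7\xrightarrow{\Sigma^2f^\sharp}P\wedge S^4\xrightarrow{1\wedge f}P\wedge J_2(\Sigma P)\xrightarrow{\psi}J_2Z.$$
Stably, $\theta$ is $f^\sharp\wedge f^\sharp$ up to sign, so it has nonzero mod 2 Hurewicz image. By Lemma 3.1, $\theta$ and $\alpha\nu$ generate $\pi_7^sZ$.

The reduced diagonal of $P$ sends $e_3$ to $e_1\otimes e_2+e_2\otimes e_1$ mod 2. So the projection of $\theta$ to $Z\wedge Z$ has mod 2 Hurewicz image $xy+yx$. The same holds integrally, since $H_7(Z\wedge Z;\mathbb Z)$ has exponent 2 and therefore injects into mod 2 homology.

Thus $H(\theta)=h=2g$, and the cokernel of $H$ is $\mathbb Z_2^2$. ∎

This completes the table and proves Theorem B.

## 4. Proof of Theorem C

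### 4.1 Hopf fields and the winding number

Let $\mathcal H\subset\mathbb R^3$ be the ordered Hopf link
$$\{y=0,\ x^2+(z-1)^2=2\}\ \cup\ \{x=0,\ y^2+(z+1)^2=2\},$$
rescaled to lie inside $D^3$. Its stabiliser in $O(3)$ is $\{\operatorname{diag}(\pm1,\pm1,1)\}$. Its orbit is therefore $\mathcal O=SO(3)/\mathbb Z_2$. The group $\pi_1\mathcal O=\mathbb Z_4$ is generated by the half-turn about the $z$-axis.

Write $S^4=\partial(D^2\times D^3)$. A loop $\partial D^2\to\mathcal O$ of class $p$ sweeps out a two-component link in $\partial D^2\times D^3$. With labels $i,j$, this is a strand of [CKSS], and its class is $p\sigma_{ij}$. This fixes our sign for $\sigma_{ij}$. The constant strand together with the sphere $0\times\partial D^3$, labelled $k$, is the necklace $\beta_{ijk}$.

A *Hopf field* on a Euclidean 3-plane bundle $\xi$ is a section of the associated $\mathcal O$-bundle. Equivalently, it is an orthogonal splitting $\xi=\ell\oplus\ell'\oplus\mathbb R$ whose last summand is trivialised.

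Let $S=S_{ij}$ be a membrane, with normal bundle $\xi$ and boundary $C$. The normal bundle of $C$ in $N$ is $\nu_i\oplus\nu_j$, where $\nu_i$ is its normal bundle in $W_i$. Choose a metric in which this sum is orthogonal and the inward normal of $S$ is $s=(s_i+s_j)/\sqrt2$, with $s_i\in\nu_i$ and $s_j\in\nu_j$ unit vectors. Write $\nu_i=\ell_i\oplus\mathbb Rs_i$, and likewise for $j$. Then
$$\xi|_C=s^\perp=\ell_i\oplus\ell_j\oplus\mathbb R(s_i-s_j)$$
is a Hopf field along $C$. Up to scale, its Hopf link is the image of $S(\nu_i)\cup S(\nu_j)$ under stereographic projection from $s$.

Since $\mathcal O$ is connected, this field extends over $S$ outside finitely many interior discs. Identify a neighbourhood of each disc with $D^2\times D^3$, preserving the orientation of $N$ if there is one. The field on $\partial D^2$ then has an index in $\pi_1\mathcal O=\mathbb Z_4$. Reversing the orientations of both factors leaves this index unchanged.

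Define $q(S)$ to be the sum of the indices, reduced mod 2 if $N$ is non-orientable. It is the evaluation of the obstruction class for extending the field, so it is independent of the extension.

**Lemma 4.1.** *If $S$ is closed and has class $b\in H_2$, then $q(S)=2(b\cdot b)$.*

*Proof.* Both sides are additive, so assume $S$ is connected. Outside a disc, $\xi\cong\det\xi\oplus\mathbb R\oplus\mathbb R$, and this gives a Hopf field. Its index lies in the image of $\pi_1SO(3)\hookrightarrow\pi_1\mathcal O$. The index is nonzero exactly when the 2-frame does not extend over the disc. Hence $q(S)=2w_2(\xi)[S]$.

If $X$ is non-orientable, both sides of the claimed equation vanish mod 2. If $X$ is orientable, then $w_1(\xi)=w_1(S)$, so
$$w_2(N)|_S=w_2(S)+w_1(S)^2+w_2(\xi)=w_2(\xi).$$
Wu's formula finishes the proof. ∎

The next lemma trades double circles for isolated singular points.

**Lemma 4.2.** *Let $(W,S)$ be a system with membranes. One can remove finitely many open 5-balls from $N$ and modify the $W_i$, all within a regular neighbourhood of $\bigcup S_{ij}$, so that the $W_i$ become disjoint and properly embedded. The classes of the resulting links on the new boundary spheres sum to $\Theta(W,S)$.*

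*Proof.* The membranes are disjoint, so we treat one membrane $S=S_{ij}$ at a time.

Take a tubular neighbourhood $B=D(\nu_i\oplus\nu_j)$ of $C=\partial S$. We may assume that it meets $W_i$ in $D(\nu_i)$, meets $W_j$ in $D(\nu_j)$, meets $S$ in the collar $[0,1]s$, and misses the other $W_k$.

Over the rest $S^\circ$ of $S$, take a thin normal $D^3$-bundle. It meets $B$ in a bundle of small caps about $s$. We may assume that it meets $\bigcup W_k$ exactly in the fibres over the interior intersection points.

Choose the discs used to define $q(S)$ in the interior of $S^\circ$, away from these points. Choose a further small disc about each intersection point. The 5-balls to be removed are the parts of the $D^3$-bundle over all these discs. Over the remainder of $S^\circ$, insert in each fibre the Hopf link given by the field, with labels $i,j$.

It remains to modify $W$ inside $B$. Identify each fibre $D^4$ with $D^3\times[0,1]$, equivariantly for $O(s^\perp)$. Choose the identification so that:

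* $D^3\times1$ is the small cap about $s$;
* $D^3\times0$ is a large cap about $-s$, parametrised by rescaled stereographic projection, in which $S(\nu_i)\cup S(\nu_j)$ is $\mathcal H\times0$.

Replace $D(\nu_i)\cup D(\nu_j)$ by the two disjoint annuli $\mathcal H\times[0,1]$. By equivariance this is well defined over all of $C$. By the definition of the boundary field, it matches the Hopf links inserted over $S^\circ$. After rounding corners, the $W_i$ are disjoint.

A disc of index $p$ contributes the link $p\sigma_{ij}$. Near an intersection with $W_k$, the field extends over the disc and $W_k$ meets the ball in $0\times D^3$. That ball contributes $\beta_{ijk}$. ∎

### 4.2 Obstruction theory

We have $\pi_2Y=\mathbb Z_2^n$ and, by Theorem A, $\pi_3Y=\mathbb Z_2^{\binom n2}$. A basis of $\pi_3Y$ is given by the Whitehead products $[\iota_i,\iota_j]$ of the bottom cells. These correspond to Hopf links with labels $i,j$.

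Let $E$ be the homotopy fibre of the map
$$(U_iU_j)_{i<j}:K^n\to K(\mathbb Z_2,4)^{\binom n2},$$
where the $U_i$ are the fundamental classes. These products vanish on the wedge $Y$, so $Y\to K^n$ lifts to $E$. Cup products detect Whitehead products, so the lift is an isomorphism on $\pi_3$. Thus $E$ is the third Postnikov stage of $Y$.

For $B=Y$, $E$ or $K^n$, let $\mathcal M(B)$ be the space of maps $X\to B$ with the boundary values determined by $\partial L$. Write $f_L$ also for its images in these spaces. We use the following consequences of obstruction theory and Poincaré duality.

**(O1)** A path from $f_L$ to $f_{L'}$ in $\mathcal M(K^n)$ exists if and only if every $[F_i+F_i']$ vanishes. Also $\pi_1\mathcal M(K^n)=H^1(X,\partial X)^n=H_3^n$.

**(O2)** Such a path $w$ lifts to a path from $f_L$ to $f_{L'}$ in $\mathcal M(E)$ if and only if an obstruction
$$\omega(w)\in H^4(N,\partial N;\pi_3Y)=H_1^{\binom n2}$$
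vanishes. This obstruction is additive under concatenation.

For a loop of class $a$ we have $\omega=\Phi(a)$. Indeed, let $x_i$ be dual to $F_i$, regard $a_i$ as a cohomology class, and let $t$ generate $H^1(S^1)$. The loop corresponds to the classes $x_i+a_it$ on $X\times S^1$, and
$$(x_i+a_it)(x_j+a_jt)-x_ix_j=(a_ix_j+a_jx_i)t.$$
The fibration $\mathcal M(E)\to\mathcal M(K^n)$ therefore gives an exact sequence
$$H_2^{\binom n2}=H^3(N,\partial N;\pi_3Y)\longrightarrow\pi_1(\mathcal M(E),f_L)\longrightarrow\ker\Phi\longrightarrow0.\tag{6}$$
It also shows that the components of $\mathcal M(E)$ lying over the component of $f_L$ are in bijection with $\operatorname{coker}\Phi$.

**(O3)** The map $\pi_0\mathcal M(Y)\to\pi_0\mathcal M(E)$ is onto. Its fibres are the orbits of $H^4(X,\partial X;\pi_4Y)=\Pi$.

A path $h$ from $f_L$ to $f_{L'}$ in $\mathcal M(E)$ lifts to $\mathcal M(Y)$, with these endpoints, if and only if an additive obstruction
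$$o(h)\in H^5(N,\partial N;\pi_4Y)=\Pi$$
vanishes. A lift always exists outside finitely many balls, and $o(h)$ is the sum of the classes on their boundaries. The stabiliser of $[L]$ in $\Pi$ is $o(\pi_1(\mathcal M(E),f_L))$.

**Lemma 4.3.** *Let $n=1$, so that $E=K$. For any path $h$ from $f_F$ to $f_{F'}$ in $\mathcal M(K)$, we have $o(h)=0$ if and only if $\varepsilon(F)=\varepsilon(F')$.*

*Proof.* Lift $h$ to $M$ outside one ball. Transversality gives a 3-manifold $V$ bounded by the surface (1) and by a surface $J\subset S^4$ representing $o(h)$. The isomorphism $UL_{4,1}\cong\mathbb Z$ is $e/2$. Whitney's congruence says that $e(J)/2\equiv\chi(J)\pmod2$; see [CKSS, §§2, 3].

If $X$ is oriented, the twisted Euler class of the normal bundle of $V$ evaluates to zero on $\partial V$. Hence $e(F')-e(F)=\pm e(J)=\pm2o(h)$.

If $X$ is non-orientable, we use the fact that $\chi(\partial V)$ is even. It gives $\chi(F)+\chi(F')\equiv\chi(J)\equiv o(h)\pmod2$. ∎

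### 4.3 Conclusion of the proof

**Part 1.** Apply (O1) and Lemma 4.3 to each component, and put the resulting bordisms in general position. This proves part 1. It also shows that, when the conditions of part 1 hold, *every* homotopy class of paths from $f_L$ to $f_{L'}$ in $\mathcal M(K^n)$ is represented by a system.

**Part 2.** Let $w$ be the path represented by a system $W$. Outside a tubular neighbourhood of $\bigcup C_{ij}$ the $W_i$ are disjoint, so they give a lift of $w$ to $Y$. On a normal 3-sphere of $C_{ij}$, this lift is the Hopf link with labels $i,j$. Thus $\omega(w)=([C_{ij}])$.

By (O2) and the preceding paragraph, the values of $([C_{ij}])$ over all systems fill exactly one coset of $\operatorname{im}\Phi$.

A system with membranes has all $[C_{ij}]=0$. Conversely, if $[C_{ij}]=0$, then $C_{ij}$ bounds a map of a compact surface into $N$. Choose its collar using nowhere-zero sections of $\nu_i$ and $\nu_j$. These sections exist because the bundles have rank two over a 1-manifold. Since $\dim N=5$, general position makes the surfaces embedded, disjoint and transverse to the $W_k$.

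This proves part 2. It also shows that the pairs $(W^a,S^a)$ in the definition of $I(L)$ exist.

**Part 3.** Given $(W,S)$, Lemma 4.2 gives a map to $Y$ from $N$ with finitely many balls removed. Since $\pi_4E=0$, its composite with $Y\to E$ extends over the balls. We obtain a path $h(W,S)$ in $\mathcal M(E)$ with
$$o(h(W,S))=\Theta(W,S).\tag{7}$$
The modification takes place in a regular neighbourhood of a 2-complex, where $H_3$ vanishes. So $h(W,S)$ projects to the same class of paths in $\mathcal M(K^n)$ as $W$ does.

We claim that
$$o\big(\pi_1(\mathcal M(E),f_L)\big)=I(L).\tag{8}$$
The loops $h(W^a,S^a)$ map to a basis of $\ker\Phi$. By (6), it remains to compute $o$ on the image of $H_2^{\binom n2}$.

Fix $i<j$ and $b\in H_2$. Take $W=L\times I$. Let $S_{ij}$ be a closed surface of class $b$ in general position, and let the other membranes be empty. The loop $h(W,S)$ agrees with the constant loop outside a tubular neighbourhood $V$ of $S_{ij}$.

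Since $H^k(V,\partial V)=0$ for $k<3$, the two loops have a difference class in $H^3(V,\partial V;\pi_3Y)$. On a generic normal 3-disc, this difference is the Hopf link with labels $i,j$. By the Thom isomorphism, $h(W,S)$ is therefore the image under (6) of $b$ in the $(i,j)$ summand.

By (7) and Lemma 4.1, the obstruction of this loop is the element (5). This proves (8).

Now $L$ and $L'$ are bordant exactly when some path between them in $\mathcal M(E)$ has $o=0$. Every such path is homotopic to a loop at $f_L$ followed by $h(W,S)$. By (7) and (8), a path with $o=0$ exists exactly when $\Theta(W,S)\in I(L)$.

**The remaining assertions.** The description of the orbits and stabilisers follows from (O2), (O3) and (8). In particular, $I(L)$ does not depend on the choices in its definition.

Finally, classes $x_i\in H_2$ define a map $(X,\partial X)\to(K^n,*)$. It lifts to $E$ exactly when $x_i\cdot x_j=0$ for all $i\ne j$. Every such lift lifts further to $Y$. ∎

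*Proof of Corollary D.* For (a), take $n=1$ in part 1 of Theorem C.

For (b), the manifold $X$ is orientable and $H_1=H_3=0$. There is thus a single orbit, and $I(L)$ is generated by (5). For $n=2$ these elements are
$$2\,(b\cdot b+b\cdot F_1+b\cdot F_2)\,\sigma_{12}.$$
By Wu's formula, they all vanish exactly when $F_1\cup F_2$ is dual to $w_2(X)$. ∎
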